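# Gaussian approximation for the number of maximal cliques in random hypergraphs and its applications

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the fluctuations of the number $M$ of maximal cliques in the binomial random $r$-uniform hypergraph, for every $r\ge2$. For fixed edge probability $p$, we find the asymptotic variance of $M$ and prove a central limit theorem, which answers a question of Bodini. More generally, $\log M$ is asymptotically normal on an explicit scale whenever the typical clique size tends to infinity and is $o(n)$. Throughout this range, the fluctuations are carried by the linear term of the Hoeffding decomposition. As applications, we locate the threshold for concentration of $M$, obtain a log-normal limit at the threshold, and prove a limit law for the number of maximal independent sets in sparse random graphs whose average degree grows arbitrarily slowly.

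## 1. Introduction

Let $r\ge2$ be a fixed integer. Let $H$ be the random $r$-uniform hypergraph on $\{1,\dots,n\}$ in which each $r$-set is an edge independently with probability $p=p_n\in(0,1)$, and put $q=1-p$. A *clique* is a vertex set all of whose $r$-subsets are edges. Write $\mathcal M(H)$ for the family of inclusion-maximal cliques, and consider
$$M=M(H)=|\mathcal M(H)|,\qquad \mu=\mathbb EM .$$
We study the distribution of $M$ as $n\to\infty$. Two cases have received particular attention.

**Example 1.1.** Let $p$ be fixed. For graphs, the sizes of maximal cliques were studied by Bollobás and Erdős [5] and by Olejár and Toman [17]. Sakurai and Tokushige [18] estimated $\mu$ up to a factor $n^{O(1)}$. Recently Bodini [3] determined $\mu$ asymptotically for every $r$ and proved that $M/\mu\to1$ in $L^1$. He left open whether $\operatorname{Var}M=o(\mu^2)$, and what the order and law of the fluctuations are [3, Section 8].

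**Example 1.2.** Let $r=2$ and $q=d/n$. Passing to the complement, $M$ is the number of maximal independent sets of $G(n,d/n)$. Bounds for varying edge probability appear in [2], and the case of fixed $d$ was investigated by the non-rigorous cavity method in [10].

These examples lead to the following question: *how large are the fluctuations of $M$, and what is their law as the density varies?*

Our first contribution is a Gaussian approximation for $M$ itself. We identify an explicit parameter $\sigma$ and show that, if $\sigma\to0$, then $\operatorname{Var}M\sim\sigma^2\mu^2$ and $M$ is asymptotically normal. This covers every fixed $p$ and $r$, and settles the questions in Example 1.1.

Our second contribution concerns the range in which $\sigma$ stays away from zero. Here $M$ is not concentrated, and $\mathbb EM^2/\mu^2$ can be very large. We prove that $\log M$ is asymptotically normal with variance $(1+o(1))\sigma^2$. In Example 1.2, this allows $d\to\infty$ at an arbitrarily slow rate.

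Both results follow by showing that the degenerate part of the Hoeffding decomposition [12] is negligible. Maximality makes this delicate. It involves all vertices outside the clique, it is not monotone in $H$, and for $r\ge3$ the deletion of one edge can reduce $M$ by an unbounded factor. We deal with the dependence through a correlation inequality with covariances in the exponent (Section 4.1), and with large changes through a comparison with a vertex-deleted hypergraph.

**Notations and definitions.** We write $|H|$ for the number of edges and $H-v$ for $H$ with the vertex $v$ deleted. The letter $f$ always denotes an $r$-set. Given $f$, let $H^+=H\cup\{f\}$, $H^-=H\setminus\{f\}$ and $D_fF=F(H^+)-F(H^-)$. Put $\|X\|_2=(\mathbb EX^2)^{1/2}$, and let $\Rightarrow$ denote convergence in distribution. Positive constants $c,C$ do not depend on $n$ and may change from line to line. Inequalities are asserted for large $n$. All statements and proofs also apply along subsequences.

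## 2. Gaussian approximation

Put $L=\log(1/p)$, and let $\kappa\in(0,n)$ be the unique solution of
$$\frac{L\kappa^{r-1}}{(r-1)!}=\log\frac n\kappa .\tag{2.1}$$
Most maximal cliques will turn out to have about $\kappa$ vertices. Define
$$\ell=\log\frac n\kappa,\qquad m=\frac{\kappa^2}{n},\qquad \theta=\frac1p\Big(\frac\kappa n\Big)^r,\qquad \sigma^2=\frac qp\,\frac{\kappa^{2r}}{r!\,n^r}=\frac qp\,\frac{m^r}{r!}.$$
We impose two conditions.

* **(A.1) Unbounded cliques:** $p=n^{-o(1)}$.
* **(A.2) Sublinear cliques:** $n^{r-1}q\to\infty$.

By the monotonicity of the two sides of (2.1), they are equivalent to $\kappa\to\infty$ and $\kappa/n\to0$, respectively.

If a statistic $F(H)$ is invariant under relabelling of the vertices, then the linear term of its Hoeffding decomposition is a multiple of
$$Z=\frac{|H|-p\binom nr}{\sqrt{pq\binom nr}} .$$
Under (A.1) and (A.2) we have $pq\binom nr\to\infty$, so $Z\Rightarrow N(0,1)$. The Efron–Stein inequality [7, Chapter 3] bounds the error of a linear approximation: for any constant $a$,
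$$\operatorname{Var}(F-a|H|)\le pq\sum_f\mathbb E(D_fF-a)^2 .\tag{2.2}$$
An edge should lie in a fraction about $\theta$ of the maximal cliques, and
$$pq\binom nr\theta^2\sim\sigma^2 .\tag{2.3}$$
This suggests that the relative fluctuation of $M$ is $\sigma Z$. The next two theorems confirm it.

**Theorem 2.1** (Gaussian approximation for the count). *Assume (A.1), (A.2) and $\sigma\to0$. Then*
$$\Big\|\frac{M-\mu}{\sigma\mu}-Z\Big\|_2\to0 .$$
*In particular, $\operatorname{Var}M\sim\sigma^2\mu^2$ and $(M-\mu)/\sqrt{\operatorname{Var}M}\Rightarrow N(0,1)$.*

**Theorem 2.2** (Gaussian approximation for the logarithm). *Assume (A.1), (A.2) and $\liminf\sigma>0$. Then*
$$\Big\|\frac{\log M-\mathbb E\log M}{\sigma}-Z\Big\|_2\to0 .$$
*Moreover, $\mathbb EM^2\le e^{C\sigma^2}\mu^2$ and $0\le\log\mu-\mathbb E\log M\le C\ell^2\sigma^2$.*

Together they give a single limit law for the whole range.

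**Corollary 2.3.** *Assume (A.1) and (A.2), and let $b_n$ be a median of $\log M$. Then $(\log M-b_n)/\sigma\Rightarrow N(0,1)$.*

**Remark 1** (Comparison with earlier work). For graphs and fixed $p$, Theorem 6.1 of [3] bounds the relative variance by $O((\log n)^C/n)$ after restricting the count to typical sizes. Theorem 2.1 treats the full count and shows that the true order is $(\log n)^4/n^2$.

Projection on the edge count is classical for counts of fixed subgraphs [16, 13], and Janson [14] obtained log-normal limits for certain spanning subgraphs by conditioning on the edge count. The proof of Theorem 2.2 uses three further known ideas:

* Frieze's combination of a weak second moment bound with concentration [11];
* the transfer of exponentially small expectations to uniformly sampled solutions [1, 9];
* the relation between gradients of a free energy and overlaps, familiar from spin glasses [8].

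**Remark 2** (Scope). Our results do not cover polynomially small $p$, or a complement of bounded average degree. In particular, they do not give a limit law for fixed $d$ in Example 1.2.

## 3. Applications

### 3.1. Fixed edge probability

The following corollary answers the questions of [3].

**Corollary 3.1.** *For fixed $r\ge2$ and $p\in(0,1)$,*
$$\frac{\operatorname{Var}M}{\mu^2}\sim\frac{1-p}{p\,r!}\cdot\frac{\big((r-1)!\log_{1/p}n\big)^{2r/(r-1)}}{n^r},\qquad \frac{M-\mu}{\sqrt{\operatorname{Var}M}}\Rightarrow N(0,1),$$
*and the correlation between $M$ and $|H|$ tends to one.*

For $G(n,1/2)$, the relative variance is thus asymptotic to $(\log_2n)^4/(2n^2)$.

### 3.2. The threshold for concentration

Define
$$q_c=\Big(\frac{\log^2n}{n^{r-1}}\Big)^{r/(r+1)},\qquad s_\gamma^2=\frac1{r!}\Big(\frac{(r-1)!}{r+1}\Big)^{2r/(r-1)}\gamma^{-(r+1)/(r-1)} .$$

**Corollary 3.2.** *Assume (A.1) and (A.2).*

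1. *If $q/q_c\to\infty$, then $M/\mu\to1$ in $L^2$.*
2. *If $q/q_c\to\gamma\in(0,\infty)$, then $\log(M/\mu)\Rightarrow N(-s_\gamma^2/2,\,s_\gamma^2)$.*
3. *If $q/q_c\to0$, then $M/\mu\to0$ in probability.*

For graphs, $q_c=n^{-2/3}(\log n)^{4/3}$ and $s_\gamma^2=1/(162\gamma^3)$. The exponent $2/3$ also governs two-point concentration of the independence number [4].

### 3.3. Maximal independent sets of sparse graphs

**Corollary 3.3.** *Let $M$ count the maximal independent sets of $G(n,d/n)$, where $d\to\infty$ and $d=o(n)$. If $b_n$ is a median of $\log M$, then*
$$\frac{\log M-b_n}{\sqrt{n(\log d)^4/(2d^3)}}\Rightarrow N(0,1).$$
*If also $d=O(n^{1/3}(\log n)^{4/3})$, then $\operatorname{Var}(\log M)\sim n(\log d)^4/(2d^3)$.*

## 4. Proofs of the main results

Section 4.1 proves the correlation inequality. Sections 4.2 and 4.3 prove the results of Sections 2 and 3, using three lemmas whose proofs are in the Appendix.

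Besides (2.2), we use three standard facts.

* Harris's inequality [7, Chapter 2]: under a product measure, two decreasing events are positively correlated, and an increasing and a decreasing event are negatively correlated.
* A hypergeometric variable $R$ satisfies $\mathbb P(R\ge(1+\delta)\mathbb ER)\le e^{-\delta^2\mathbb ER/3}$ for $0<\delta\le1$ [15, Chapter 2].
* The entropy $\operatorname{Ent}Y=\mathbb E[Y\log Y]-\mathbb EY\log\mathbb EY$ is at most the sum of its expected one-coordinate entropies [7, Chapter 4].

By Jensen's inequality, the entropy in coordinate $f$ is at most $pq\,D_fY\,D_f\log Y$. Hence
$$\operatorname{Ent}(e^F)\le pq\sum_f\mathbb E\Big[(D_fF)^2\max\{e^{F(H^+)},e^{F(H^-)}\}\Big].\tag{4.1}$$

### 4.1. A correlation inequality for two disjoint families

The following variant of Janson's inequality is proved by adapting the argument of Boppana and Spencer [6]. Its exponent contains covariances in place of joint probabilities, which is needed when $p\to1$.

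**Theorem 4.1.** *Consider finitely many independent Bernoulli$(p)$ coordinates. Let $(S_i)$ and $(T_j)$ be two families of nonempty coordinate sets, each family pairwise disjoint. Call a set full if all its coordinates equal one, and put $\alpha_i=p^{|S_i|}$, $\beta_j=p^{|T_j|}$. The probability that none of these sets is full is at most*
$$\prod_i(1-\alpha_i)\prod_j(1-\beta_j)\,\exp\Big\{\sum_{i,j}\frac{\alpha_i\beta_j(p^{-|S_i\cap T_j|}-1)}{(1-\alpha_i)(1-\beta_j)}\Big\}.$$

*Proof.* Fix $j$. Let $E$ be the event that no $S_i$ and no $T_l$ with $l<j$ is full. Let $E_i$ be the same event without the condition on $S_i$. Let $E'\subseteq E$ be the event that $E$ holds after all coordinates of $T_j$ are set to one. Then $\mathbb P(E,\ T_j\text{ full})=\beta_j\mathbb P(E')$.

On $E\setminus E'$ there is an $i$ such that $E_i$ holds, $S_i\setminus T_j$ is full, and $S_i\cap T_j$ is not full. The last of these three events is independent of the first two. Applying Harris's inequality twice,
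$$\mathbb P(E\setminus E')\le\sum_i(1-p^{|S_i\cap T_j|})\,p^{|S_i\setminus T_j|}\,\mathbb P(E_i)\le g_j\,\mathbb P(E),\qquad g_j=\sum_i\frac{\alpha_i(p^{-|S_i\cap T_j|}-1)}{1-\alpha_i}.$$
Therefore
$$\mathbb P(T_j\text{ not full}\mid E)\le1-\beta_j+\beta_jg_j\le(1-\beta_j)\exp\{\beta_jg_j/(1-\beta_j)\}.$$
Multiply over $j$, starting from $\mathbb P(\text{no }S_i\text{ is full})=\prod_i(1-\alpha_i)$. ∎

### 4.2. Proof of results in Section 2

Conditions (A.1) and (A.2) are assumed from now on. We shall freely use
$$\ell\to\infty,\qquad \frac{\kappa\ell}{\log n}\to\infty,\qquad \frac m\kappa=\frac\kappa n=e^{-\ell},\qquad n^{1-r}\le q\le L\le\frac qp .$$
The second relation holds because $\kappa\to\infty$ and $x\log(n/x)$ increases on $(0,n/e)$.

Let $N_f$ be the number of maximal cliques of $H^+$ containing $f$. Let $P_f$ be the number of pairs $(u,J)$ such that $u\in f$, $J\in\mathcal M(H-u)$, $f\setminus\{u\}\subseteq J$, and $J\cup\{u\}$ is a clique of $H^+$. Let $P_{f,k}$ count those pairs with $|J|=k$.

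**Lemma 4.2** (Changing an edge or a vertex). *The following hold for every $H$.*

(i) *$D_fM=N_f-P_f$ and $0\le P_f\le rN_f$.*

(ii) *If $d_v(J)$ is the number of non-edges of $H$ inside $J\cup\{v\}$, then*
$$M(H-v)\le M(H)\le\sum_{J\in\mathcal M(H-v)}\big(1+(r-1)^{d_v(J)}\big).$$

Let $M_k$ count the maximal cliques of size $k$, and put
$$a_k=p^{\binom k{r-1}},\qquad z_k=\frac{na_k}{\kappa},\qquad \mu_k=\mathbb EM_k=\binom nkp^{\binom kr}(1-a_k)^{n-k}.$$
Let $\rho=20+20r(\log n)/\kappa$, so that $\rho=o(\ell)$.

**Lemma 4.3** (Typical sizes). *There is a sequence $\eta\to0$ such that the set $W=\{k:|k-\kappa|\le\eta\kappa,\ z_k\le\rho\}$ and the count $M_W=\sum_{k\in W}M_k$ satisfy:*

(i) *$\|M-M_W\|_2\le e^{-\kappa/2}n^{-4r}\mu$;*

(ii) *$\sum_{k\in W}z_k\mu_k=o(\mu)$;*

(iii) *for fixed $\varepsilon>0$, every $k\in W$ with $z_k>\varepsilon$ has $\mu_k\le e^{1-\kappa/(2r\ell)}\mu$.*

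We have $P_{f,k}=0$ for $k<r-1$. For $k\ge r-1$, choosing $J$, then $u$, then $f$ gives
$$\sum_f\mathbb EP_{f,k}=\frac{(n-k)\binom k{r-1}a_k}{p(1-a_k)}\,\mu_k\le\begin{cases}Cp^{-1}\kappa^rz_k\mu_k,&k\in W,\\ p^{-1}n^{2r}\mu_k,&\text{for all }k.\end{cases}\tag{4.2}$$
Here we used $a_k\le\rho e^{-\ell}\to0$ on $W$, and $1-a_k\ge q$ in general.

Next fix $k,k'\in W$ and put $m'=kk'/n\sim m$. Let $h_j$ be the probability that independent uniform vertex sets of sizes $k,k'$ meet in exactly $j$ vertices. Then
$$\sum_j\binom jih_j\le\frac{m'^{\,i}}{i!}\quad(i\ge0),\qquad h_j\le\frac{m'^{\,j}}{j!}\le\Big(\frac{3m}j\Big)^j\quad(j\ge1).\tag{4.3}$$
For sets $K,K'$ of these sizes with $|K\cap K'|=j$, define
$$w_j=\frac{\mathbb P(K,K'\in\mathcal M(H))}{\mathbb P(K\in\mathcal M(H))\,\mathbb P(K'\in\mathcal M(H))}.$$
The expected number of ordered pairs of maximal cliques with sizes $k,k'$ and overlap $j$ is $\mu_k\mu_{k'}h_jw_j$.

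**Lemma 4.4** (Pairs of maximal cliques). *Let $b=1/(6r+6)$. Uniformly in $k,k'\in W$:*

(i) *if $j>b\kappa$, then $h_jw_j\le e^{-c\kappa\ell}$;*

(ii) *if $j\le b\kappa$, then $\log w_j\le L\binom jr+e^{-\ell/2}\max(j,m)$;*

(iii) *if $em\le j\le b\kappa$, then $w_j\le(j/m)^{3bj}$;*

(iv) *if $1\le\omega\le\ell$ and $j\le\omega m$, then $\log w_j\le C\omega^r\rho^2\sigma^2$.*

Finally, we record an elementary implication:
$$0\le X'\le rX,\quad\|X-1\|_2\to0,\quad\mathbb EX'\to0\quad\Longrightarrow\quad\|X'\|_2\to0.\tag{4.4}$$
Indeed, $\mathbb EX'^2\le r\mathbb E[XX']\le r\mathbb EX'+r^2\|X-1\|_2\|X\|_2$.

**Proof of Theorem 2.1.** By (2.2), (2.3) and symmetry, it suffices to show that $\|D_fM-\theta\mu\|_2=o(\theta\mu)$.

*Step 1. Bound a moment of the overlap.* If $\kappa\ge\log n$, then $\rho=O(1)$. Otherwise $\rho=O(\log n)$ and $\sigma^2\le n^{-r+o(1)}$. In either case $\rho^2\sigma^2\to0$. Choose $\omega\to\infty$ with $\omega\le\ell$ and $\omega^r\rho^2\sigma^2\to0$. We claim that, uniformly in $k,k'\in W$,
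$$\sum_j\binom jrh_jw_j\le(1+o(1))\frac{m^r}{r!\,p}.\tag{4.5}$$

For $r\le j\le\max(r,\omega m)$, Lemma 4.4 gives $w_j\le(1+o(1))/p$: use (iv) if $j\le\omega m$, and (ii) if $j=r>\omega m$. By (4.3), these terms contribute at most the right side of (4.5).

For $\max(r,\omega m)<j\le b\kappa$, we have $j-r\ge j/(r+1)$, and hence $3bj\le(j-r)/2$. By (4.3) and Lemma 4.4(iii),
$$\binom jrh_jw_j\le\frac{m'^{\,r}}{r!}\,\frac{m'^{\,j-r}}{(j-r)!}\Big(\frac jm\Big)^{(j-r)/2}\le\frac{m'^{\,r}}{r!}\Big(\frac{3(r+1)}{\sqrt\omega}\Big)^{j-r}.$$
These terms sum to $o(m^r)$. The terms with $j>b\kappa$ sum to at most $n^{r+1}e^{-c\kappa\ell}=o(m^r)$. This proves (4.5).

*Step 2. Identify the gradient.* Let $N_f^W$ be $N_f$ restricted to sizes in $W$. Then $\mathbf 1\{f\in H\}N_f^W$ counts the maximal cliques of $H$ that contain $f$ and have size in $W$. Its two factors are independent. Summing over $f$,
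$$p\binom nr\mathbb EN_f^W=\sum_{k\in W}\binom kr\mu_k,\qquad p\binom nr\mathbb E(N_f^W)^2=\sum_{k,k'\in W}\mu_k\mu_{k'}\sum_j\binom jrh_jw_j .$$
Thus $\mathbb EN_f^W\sim\theta\mu$ and $\mathbb E(N_f^W)^2\le(1+o(1))\theta^2\mu^2$. Also
$$\|N_f-N_f^W\|_2\le p^{-1/2}\|M-M_W\|_2=o(\theta\mu).$$
Consequently $N_f/(\theta\mu)\to1$ in $L^2$.

By (4.2) and Lemma 4.3(i)–(ii), $\mathbb EP_f=o(\theta\mu)$. Lemma 4.2(i) and (4.4) now give $\|P_f\|_2=o(\theta\mu)$, and hence $\|D_fM-\theta\mu\|_2=o(\theta\mu)$. ∎

**Proof of Theorem 2.2.** Since $\sigma\ge c$ and $p=n^{-o(1)}$, we have $m\ge n^{-o(1)}$. Thus $\kappa\ge n^{1/2-o(1)}$, and (2.1) gives $p\to1$. Whenever $p\to1$,
$$\sigma^2\sim\frac{Lm^r}{r!}=\frac{m\ell}{r}e^{-(r-1)\ell}=\frac{\kappa^{r+1}\ell}{r\,n^r}.\tag{4.6}$$
Hence $m\ge ce^\ell/\ell$. Together with $me^{2\ell}=n$, this yields $m\ge n^{1/4}$, $\kappa\ge\sqrt n$ and $\rho=O(1)$.

Set $\delta=\ell^{-5}$ and $t=m\ell^{-11}$. Then
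$$t\ge n^{1/5},\qquad\ell^2\sigma^2=o(t),\qquad t=o(\delta^2m),\qquad t=o(\kappa/\ell).\tag{4.7}$$
We work with the regularized quantities
$$U=M+\mu e^{-t},\qquad\Phi=\log(U/\mu),\qquad s_f(H)=\frac{|\{K\in\mathcal M(H):f\subseteq K\}|}{U(H)}.$$
The same $\mu$ and $t$ are used in $U(H-v)$. For a given $f$, put $s=s_f(H^+)$ and $\tilde s=P_f/U(H^+)$. Lemma 4.2(i) gives
$$D_f\Phi=-\log(1-s+\tilde s),\qquad0\le\tilde s\le rs,\qquad 0\le s\le1.\tag{4.8}$$
Since $1\le M\le2^n$, we also have $|D_f\Phi|\le n$.

*Step 1. Control the overlaps.* Apply Lemma 4.4 with $\omega=100$. For $j\le100m$ we have $w_j\le e^{C\sigma^2}$. For $100m<j\le b\kappa$, (4.3) and part (iii) give $h_jw_j\le(0.3)^j$. Part (i) covers larger $j$. Summing and using Lemma 4.3(i), we obtain
$$\mathbb EM^2\le e^{C\sigma^2}\mu^2.\tag{4.9}$$

Call a pair $(K,K')$ of maximal cliques *regular* if both sizes are in $W$ and $|K\cap K'|\le(1+\delta)|K||K'|/n$. Let $Q$ count the ordered pairs that are not regular. The preceding estimates, the hypergeometric tail bound and (4.7) give
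$$\mathbb EQ\le2\|M\|_2\|M-M_W\|_2+\mu^2\big(e^{C\sigma^2-\delta^2m/4}+e^{-m}+ne^{-c\kappa\ell}\big)\le\mu^2e^{-10t}.$$
So the event $\mathcal G=\{Q\le\mu^2e^{-5t}\}$ satisfies $\mathbb P(\mathcal G^c)\le e^{-5t}$. On $\mathcal G$ we have $(M-M_W)^2\le Q\le e^{-3t}U^2$.

Let $\bar s$ be the average of $s_f(H)$ over all $r$-sets. Then
$$\sum_f(s_f-\bar s)^2=\frac1{U^2}\sum_{K,K'\in\mathcal M(H)}\bigg[\binom{|K\cap K'|}r-\frac{\binom{|K|}r\binom{|K'|}r}{\binom nr}\bigg].$$
The bracket is at most $C(\delta+\kappa^{-1})m^r$ for a regular pair, and at most $n^r$ otherwise. Also $\binom kr/\binom nr\sim\theta$ for $k\in W$. Hence, uniformly on $\mathcal G$,
$$\sum_f(s_f-\bar s)^2\le C\delta m^r,\qquad\bar s=\theta\frac MU+o(\theta),\qquad\sum_fs_f^2\le Cm^r.\tag{4.10}$$

*Step 2. Discard large values of the gradient.* Let $|\lambda|\le\ell^{-2}$, $Y=e^{\lambda\Phi}$ and $Y_f^*=\max\{Y(H^+),Y(H^-)\}$. We show that, uniformly in $\lambda$,
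$$pq\sum_f\mathbb E\big[(D_f\Phi)^2Y_f^*;\ D_f\Phi>\ell^2\big]=o(\sigma^2)\,\mathbb EY.\tag{4.11}$$

Since $e^\Phi\ge e^{-t}$ and $\mathbb Ee^\Phi\le2$, Jensen's inequality gives $\|Y\|_2\le2e^{t/2}\mathbb EY$ for either sign of $\lambda$. Therefore
$$\mathbb E[Y;\mathcal E]\le2e^{-2t}\mathbb EY\qquad\text{whenever }\mathbb P(\mathcal E)\le e^{-5t}.\tag{4.12}$$

Fix $f$ and $v\in f$. Let $\mathcal S$ be the event that $H-v$ has no clique with more than $4\kappa$ vertices. Taking $k=\lceil4\kappa\rceil$ and using $4^{r-1}/r\ge2$,
$$\mathbb P(\mathcal S^c)\le(en/k)^kp^{\binom kr}\le e^{-\kappa\ell}\le e^{-5t}.$$
The event $\mathcal S$ does not depend on the coordinate $f$, and $pqY_f^*\le pY(H^+)+qY(H^-)$. By (4.12), the events $\mathcal S^c$ contribute at most $2n^{r+2}e^{-2t}\mathbb EY$ in total to (4.11).

On $\mathcal S$, every $J\in\mathcal M(H-v)$ satisfies
$$\mathbb E\big[(r-1)^{d_v(J)}\mid H-v\big]=(1+(r-2)q)^{\binom{|J|}{r-1}}\le e^{C\ell}.$$
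Put $\Lambda(H)=U(H)/U(H-v)$. By Lemma 4.2(ii), $\Lambda\ge1$, and on $\mathcal S$
$$\mathbb E[\Lambda\mid H-v]\le e^{C\ell},\qquad Y(H-v)\le e^{C\ell}\,\mathbb E[Y\mid H-v].\tag{4.13}$$
The second inequality is immediate for $\lambda\ge0$. For $\lambda<0$ it follows from the first by Jensen's inequality.

If $D_f\Phi>\ell^2$, then $U(H-v)\le U(H^-)\le U(H^+)$, so $\ell^2<D_f\Phi\le\log\Lambda(H^+)$. Thus
$$(D_f\Phi)^2Y_f^*\le Y(H-v)\,\Lambda(H^+)^{|\lambda|}\log^2\Lambda(H^+)\le Ce^{-\ell^2/2}\,Y(H-v)\,\Lambda(H^+).$$
Now use (4.13) and $p\,\mathbb E[\Lambda(H^+)\mid H-v]\le\mathbb E[\Lambda\mid H-v]$. The events $\mathcal S$ contribute at most $qn^re^{C\ell-\ell^2/2}\mathbb EY$ in total. Since $qn^r\le r!\,\sigma^2e^{2r\ell}$, (4.11) follows.

*Step 3. Remove the regularization.* Suppose that $D_f\Phi\le\ell^2$. By (4.8), $|D_f\Phi|\le\ell^2$, so $Y_f^*\le eY(H^+)$. Considering $s\le1/2$ and $s>1/2$ separately also gives $|D_f\Phi|\le2\ell^2s$.

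Since $s_f(H)=0$ for $f\notin H$, we have $p\,\mathbb E[s^2Y(H^+)]=\mathbb E[s_f^2Y]$. Combining (4.1) with (4.10)–(4.12),
$$\operatorname{Ent}Y\le\lambda^2\Big(C\ell^4q\,\mathbb E\Big[Y\sum_fs_f^2\Big]+o(\sigma^2)\mathbb EY\Big)\le C\lambda^2\ell^4\sigma^2\,\mathbb EY.$$
The derivative of $\lambda^{-1}\log\mathbb Ee^{\lambda\Phi}$ is $\operatorname{Ent}Y/(\lambda^2\mathbb EY)$. Integrating from zero, as in Herbst's argument, gives
$$\log\mathbb E\exp\{\pm\ell^{-2}(\Phi-\mathbb E\Phi)\}\le C\sigma^2.\tag{4.14}$$

By (4.9) and the Paley–Zygmund inequality, $\mathbb P(\Phi\ge-\log2)\ge\frac14e^{-C\sigma^2}$. The plus sign in (4.14) therefore gives $\mathbb E\Phi\ge-C\ell^2\sigma^2$. The minus sign and (4.7) then give
$$\mathbb P(\Phi\le-t/2)\le\exp\{-t/(3\ell^2)\}.$$
Outside this event, $M/U\ge1-e^{-t/2}$. Always $0\le\Phi-\log(M/\mu)\le n+1$. Hence
$$\|\Phi-\log(M/\mu)\|_2\to0,\qquad\|M/U-1\|_2\to0.\tag{4.15}$$
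Together with Jensen's inequality, this proves the stated bounds on $\mathbb E\log M$.

*Step 4. Identify the gradient.* Recall that $p\to1$ and $\binom nr\theta^2\sim m^r/r!$. By symmetry, (4.10) and (4.15),
$$\|s-\theta\|_2=o(\theta),\qquad\mathbb P(s>1/2)\le C\delta\theta^2.\tag{4.16}$$

We next show that $\mathbb E\tilde s=o(\theta)$. Fix $\varepsilon>0$, and first consider the pairs $(u,J)$ counted by $P_f$ for which $k=|J|\in W$ and $z_k\le\varepsilon$. Given $H-u$, each such $J\in\mathcal M(H-u)$ is counted for an expected number
$$\binom k{r-1}\frac{a_k}p\le\frac{C\varepsilon\kappa^r}n$$
of sets $f\ni u$. Since $U(H^+)\ge M(H-u)$, these pairs contribute at most $C\varepsilon\kappa^r$ to $\sum_f\mathbb E\tilde s$.

For the remaining sizes use $U\ge\mu e^{-t}$. By (4.2), Lemma 4.3 and (4.7), they contribute at most
$$p^{-1}n^{2r}e^t\big(e^{-\kappa/2}+ne^{1-\kappa/(2r\ell)}\big)=o(1).$$
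As $\varepsilon$ is arbitrary, $\mathbb E\tilde s=o(\theta)$.

Put $\xi=s-\tilde s$. By (4.4) and (4.16), $\|\xi-\theta\|_2=o(\theta)$. Since $\xi$ is bounded and $\theta\to0$,
$$\mathbb E\xi^4\le8\theta^4+C\,\mathbb E(\xi-\theta)^2=o(\theta^2).$$
On $\{s\le1/2\}$, (4.8) gives $|D_f\Phi-\xi|\le C\xi^2$. On the complement, (4.16) and (4.11) with $\lambda=0$ give
$$\mathbb E\big[(D_f\Phi-\theta)^2;\ s>1/2\big]\le C\ell^4\delta\theta^2+o(\theta^2)=o(\theta^2).$$
Thus $\|D_f\Phi-\theta\|_2=o(\theta)$. By (2.2) and (2.3), $\operatorname{Var}(\Phi-\theta|H|)=o(\sigma^2)$. The theorem follows from (4.15). ∎

**Proof of Corollary 2.3.** Every subsequence has a further subsequence to which one of the two theorems applies. In the case of Theorem 2.1, $M/\mu\to1$ in probability, so $\log(M/\mu)/\sigma\Rightarrow N(0,1)$. In either case the normal limit implies that the centering differs from $b_n$ by $o(\sigma)$. ∎

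### 4.3. Proof of results in Section 3

**Proof of Corollary 3.1.** For fixed $p$, (2.1) gives $\kappa\sim((r-1)!\log_{1/p}n)^{1/(r-1)}$. Hence $\sigma\to0$, and Theorem 2.1 applies. ∎

**Proof of Corollary 3.2.** If $q/q_c\to\gamma\in(0,\infty)$, then $\kappa=n^{r/(r+1)+o(1)}$ and $\ell\sim(\log n)/(r+1)$. Substituting $\kappa^{r-1}\sim(r-1)!\,\ell/q$ gives $\sigma^2\to s_\gamma^2$.

The last expression in (4.6) increases with $\kappa$ for $\kappa\le n/e$, and $\kappa$ decreases with $q$. Also $\sigma\to0$ when $q$ is bounded away from zero. Comparison with $q=\gamma q_c$ therefore shows that $\sigma\to0$ in case 1 and $\sigma\to\infty$ in case 3. Case 1 now follows from Theorem 2.1.

In case 2, Theorem 2.2 shows that $\log M-\mathbb E\log M\Rightarrow N(0,s_\gamma^2)$ and that $M/\mu$ is bounded in $L^2$. Let $a\in[0,\infty]$ be a subsequential limit of $\log\mu-\mathbb E\log M$. Uniform integrability gives $1=\exp(s_\gamma^2/2-a)$, so $a=s_\gamma^2/2$.

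In case 3, Theorem 2.2 and $\sigma\to\infty$ imply $\mathbb P(\varepsilon\le M/\mu\le A)\to0$ for all fixed $0<\varepsilon<A$. Also $\mathbb P(M/\mu>A)\le1/A$. Let $A\to\infty$. ∎

**Proof of Corollary 3.3.** Take $r=2$ and $q=d/n$. Then $\ell e^\ell=nL\sim d$, so $\kappa\sim n(\log d)/d$ and $\sigma^2\sim n(\log d)^4/(2d^3)$. Apply Corollary 2.3. If $q=O(q_c)$, the preceding proof shows that $\liminf\sigma>0$, and Theorem 2.2 gives the variance. ∎

## References

[1] D. Achlioptas and A. Coja-Oghlan (2008). Algorithmic barriers from phase transitions. *Proc. 49th IEEE FOCS*, 793–802.

[2] T. Bläsius, M. Katzmann and C. Stegehuis (2024). Maximal cliques in scale-free random graphs. *Network Science* 12, 366–391.

[3] O. Bodini (2026). Maximal cliques in random graphs and hypergraphs: asymptotic enumeration, oscillations, localisation, and concentration. arXiv:2612.12778.

[4] T. Bohman and J. Hofstad (2024). Two-point concentration of the independence number of the random graph. *Forum Math. Sigma* 12.

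[5] B. Bollobás and P. Erdős (1976). Cliques in random graphs. *Math. Proc. Cambridge Philos. Soc.* 80, 419–427.

[6] R. Boppana and J. Spencer (1989). A useful elementary correlation inequality. *J. Combin. Theory Ser. A* 50, 305–307.

[7] S. Boucheron, G. Lugosi and P. Massart (2013). *Concentration Inequalities*. Oxford University Press.

[8] S. Chatterjee (2014). *Superconcentration and Related Topics*. Springer.

[9] A. Coja-Oghlan and C. Efthymiou (2015). On independent sets in random graphs. *Random Structures Algorithms* 47, 436–486.

[10] L. Dall'Asta, P. Pin and A. Ramezanpour (2009). Statistical mechanics of maximal independent sets. *Phys. Rev. E* 80, 061136.

[11] A. Frieze (1990). On the independence number of random graphs. *Discrete Math.* 81, 171–175.

[12] W. Hoeffding (1948). A class of statistics with asymptotically normal distribution. *Ann. Math. Statist.* 19, 293–325.

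[13] S. Janson (1994). Orthogonal decompositions and functional limit theorems for random graph statistics. *Mem. Amer. Math. Soc.* 111, no. 534.

[14] S. Janson (1994). The numbers of spanning trees, Hamilton cycles and perfect matchings in a random graph. *Combin. Probab. Comput.* 3, 97–126.

[15] S. Janson, T. Łuczak and A. Ruciński (2000). *Random Graphs*. Wiley.

[16] K. Nowicki and J. Wierman (1988). Subgraph counts in random graphs using incomplete U-statistics methods. *Discrete Math.* 72, 299–310.

[17] D. Olejár and E. Toman (1997). On the order and the number of cliques in a random graph. *Math. Slovaca* 47, 499–510.

[18] T. Sakurai and N. Tokushige (2022). Counting cliques in a random graph. arXiv:2208.07492.

## Appendix. Proofs of the auxiliary lemmas

**Proof of Lemma 4.2.** (i) A maximal clique of $H^+$ that does not contain $f$ is maximal in $H^-$. Any other $J\in\mathcal M(H^-)$ extends in $H^+$ by a vertex $u$. Necessarily $f\setminus J=\{u\}$, and $(u,J)$ is counted by $P_f$. Conversely, for each pair counted by $P_f$, the clique $J$ is maximal in $H^-$ and not in $H^+$. This proves the identity.

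For fixed $u$, the map $J\mapsto J\cup\{u\}$ injects these cliques into those counted by $N_f$. Hence $P_f\le rN_f$.

(ii) Adding $v$ whenever possible injects $\mathcal M(H-v)$ into $\mathcal M(H)$, which gives the lower bound. A maximal clique of $H$ avoiding $v$ belongs to $\mathcal M(H-v)$.

Suppose now that $v\in K\in\mathcal M(H)$. Extend $K\setminus\{v\}$ to some $J\in\mathcal M(H-v)$, and let $T=J\setminus K$. Every non-edge inside $J\cup\{v\}$ contains $v$ and meets $T$. By maximality of $K$, each $u\in T$ is the only element of $T$ in some such non-edge. Thus $T$ is obtained by selecting one vertex other than $v$ from each of the $d_v(J)$ non-edges. For given $J$, there are at most $(r-1)^{d_v(J)}$ possibilities for $T$, and hence for $K$. ∎

In the remaining proofs, put $x_j=L\binom j{r-1}$ and $y_j=L\binom j{r-2}$, so that $a_j=e^{-x_j}$ and $a_{j+1}=a_je^{-y_j}$. For sets $K,K'$ of sizes $k,k'$ and overlap $j$, Harris's inequality gives
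$$\mathbb P(K,K'\in\mathcal M(H))\le p^{\binom kr+\binom{k'}r-\binom jr}(1-a_k)^{n-k}.\tag{5.1}$$

**Proof of Lemma 4.3.** Let $\nu_k=\binom nkp^{\binom kr}$. The ratio $R_k=\nu_{k+1}/\nu_k=(n-k)a_k/(k+1)$ decreases in $k$. For fixed $\alpha>0$ and $k\sim\alpha\kappa$,
$$\log R_k=(1-\alpha^{r-1}+o(1))\ell.\tag{5.2}$$
Let $k_*$ be the least $k$ with $R_k\le1$. Then $k_*\sim\kappa$ and $\nu_*:=\nu_{k_*}=\max_k\nu_k$. Since $(n-k_*)a_{k_*}\le k_*+1$, we have $\mu\ge\mu_{k_*}\ge e^{-3\kappa}\nu_*$.

(i) For $j\le k$, unimodality gives $\nu_j\ge\min(1,\nu_k)$, and so $\nu_k/\nu_j\le\nu_*$. Also $\binom{n-k}{k-j}\le\binom nk\binom kj/\binom nj$. Summing (5.1) over pairs,
$$\mathbb EM_k^2\le(1-a_k)^{n-k}\sum_{j=0}^k\binom kj^2\frac{\nu_k^2}{\nu_j}\le\mu^2\,4^ke^{6\kappa}\,\frac{\nu_k}{\nu_*}\,e^{-(n-k)a_k}.\tag{5.3}$$

Fix $\eta\in(0,1)$. By (5.2) at $\alpha=1\pm\eta/2$ and the monotonicity of $R_k$, there is $c_\eta>0$ such that
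$$\nu_k/\nu_*\le\exp\{-c_\eta\ell\max(k,\kappa)\}\qquad\text{if }|k-\kappa|>\eta\kappa.$$
For these $k$, (5.3) is at most $\mu^2e^{-\kappa}n^{-10r}$. If instead $k\le2\kappa$ and $z_k>\rho$, then (5.3) is at most $\mu^2e^{9\kappa-\rho\kappa/2}$, which is the same bound. By a diagonal argument, these estimates remain valid for some sequence $\eta\to0$. Summing the $L^2$ norms over $k\notin W$ proves (i).

(ii) For $k\sim\kappa$ we have $y_k\sim(r-1)\ell/\kappa$. Therefore
$$\frac{\mu_{k+1}}{\mu_k}\ge R_k\exp\{(n-k-1)(a_k-a_{k+1})\}\ge\frac{z_k}2\exp\{cz_k\min(\kappa,\ell)\}.\tag{5.4}$$
Splitting the sum according to whether $z_k\le\varepsilon$,
$$\sum_{k\in W}z_k\mu_k\le\varepsilon\mu+2e^{-c\varepsilon\min(\kappa,\ell)}\mu.$$
Since $\varepsilon$ is arbitrary, (ii) follows.

(iii) Let $k\in W$ with $z_k>\varepsilon$, and let $0\le i\le\kappa/(2r\ell)$. Then $k+i\sim\kappa$ and $z_{k+i}\ge z_ke^{-ir\ell/\kappa}\ge\varepsilon/2$. By (5.4), $\mu_{k+i+1}\ge e\mu_{k+i}$. Multiplying these inequalities proves (iii). ∎

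**Proof of Lemma 4.4.** From (2.1),
$$L\binom jr\le\frac{j\ell}r\Big(\frac j\kappa\Big)^{r-1},\qquad x_j\le\ell\Big(\frac j\kappa\Big)^{r-1},\qquad y_j\le\frac{(r-1)\ell}\kappa\Big(\frac j\kappa\Big)^{r-2}.\tag{5.5}$$

(i) For $b\kappa<j\le\min(k,k')$, (5.1) and $\rho=o(\ell)$ give
$$\log w_j\le L\binom jr+2\rho\kappa\le(\tfrac12+o(1))j\ell.$$
By (4.3), $h_j\le\exp\{-(1-o(1))j\ell\}$. This proves (i).

For the other parts, let $j\le b\kappa$ and condition on $K$ and $K'$ being cliques. The $r$-sets contained in neither remain independent. For $u\notin K$, let $S_u$ consist of the remaining $r$-sets $f$ with $f\setminus K=\{u\}$. Define $T_{u'}$ for $u'\notin K'$ in the same way. Each family is pairwise disjoint, and both cliques are maximal exactly when none of these sets is full.

The set $S_u$ is full with probability $a_k$ if $u\notin K'$, and with probability $a_ke^{x_j}$ if $u\in K'$. These probabilities lie between $a_k$ and $\rho e^{-(1-b)\ell}\le1/2$. The analogous statement holds for $T_{u'}$.

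There are only two kinds of nonempty intersection $S_u\cap T_{u'}$:

* if $u=u'\notin K\cup K'$, its size is $\binom j{r-1}$;
* if $u\in K'\setminus K$ and $u'\in K\setminus K'$, its size is $\binom j{r-2}$.

Theorem 4.1 and $a_k,a_{k'}\le\rho\kappa/n$ now give
$$\log w_j\le L\binom jr+\Gamma_j,\qquad\Gamma_j=8\rho^2\big[m(e^{x_j}-1)+m^2e^{2x_j}(e^{y_j}-1)\big].\tag{5.6}$$

(ii) By (5.5), $x_j,y_j\le b\ell$. Using $e^x-1\le xe^x$ and $m/\kappa=e^{-\ell}$,
$$\Gamma_j\le8r\rho^2\ell\,e^{-(1-3b)\ell}\max(j,m)\le e^{-\ell/2}\max(j,m).$$

(iii) The function $x/\log(x/m)$ increases for $x\ge em$. Hence $j/\log(j/m)\le b\kappa/(\ell+\log b)\le2b\kappa/\ell$. By (5.5),
$$L\binom jr\le j^2\ell/\kappa\le2bj\log(j/m).$$
The second term in (ii) is at most $bj\log(j/m)$, which proves (iii).

(iv) Here $j/\kappa\le\ell e^{-\ell}$, so $j\le b\kappa$ and $x_j=o(1)$. Thus $e^{x_j}-1\le2(q/p)(\omega m)^{r-1}$. If $r=2$, then $e^{y_j}-1=q/p$. If $r\ge3$, then $y_j=o(1)$ and $e^{y_j}-1\le2(q/p)(\omega m)^{r-2}$. Finally, $L\binom jr\le\omega^r\sigma^2$. Substitution in (5.6) proves (iv). ∎
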